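# Prescribed switching and freezing in a driven nonlinear spin chain: Arnold diffusion at the optimal speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous chain of classical spins with Ising exchange $J$ and uniaxial anisotropy $\beta$, driven by periodic transverse pulses of strength $\varepsilon$. Arnold diffusion has been proposed as the mechanism that switches these spins. For weak exchange we prove that every sufficiently slow history of the longitudinal components, chosen independently at each site, is followed for all times by an exact trajectory. At a fixed pulse period the attainable speed is of order $J$. For a fixed material and a fixed, arbitrarily small stochasticity parameter it is of order $\varepsilon$. Both orders are optimal. The constants do not depend on the length of the chain, which may be infinite, and no genericity assumption is made.

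## I. INTRODUCTION

Chains of magnetic atoms can be assembled and probed one atom at a time [1], which raises the question of how to steer their spins. A free spin is turned by a transverse field tuned to its precession frequency. In the presence of exchange and anisotropy this frequency changes as the spin turns, and a weak drive falls out of resonance.

Chotorlishvili, Toklikishvili and Berakdar [2] proposed to use chaos instead. They argued that the spins of a pulsed Ising chain switch for arbitrarily weak pulses, through Arnold diffusion, and they obtained the diffusion coefficient $D=\varepsilon^2T/4$ for a pair of spins. Their argument rests on a random phase approximation, a nondegeneracy condition and simulations. It does not construct a switching trajectory. A recent study of a related magnetic oscillator also leaves the connecting orbits open [3]. The rigorous work on driven classical spin chains known to us bounds the heating from above [4].

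Since Arnold's example [5], diffusion has been established for generic perturbations, both smooth [6] and, in a recent preprint, analytic and autonomous [7]. Such theorems do not decide the question for a given model. Closest to our setting is the drift along a cylinder attached to a horseshoe [8,9]. There the cylinder must be normally hyperbolic, and the absence of obstructing invariant curves is verified generically. For lattices, energy has been carried along a prescribed path of pendula, with specially chosen couplings [10,11].

Here we treat the model of Ref. [2] itself. We show that any set of spins can be reversed on a prescribed schedule while the others stay frozen, with the uniform pulse train running throughout. Each spin is switched by a neighbor, whose chaotic motion supplies the control signal.

Several tools are borrowed: constrained minimization from Mather [12], sub- and supersolutions from Angenent [13], the iteration of several twist maps from Moeckel and Le Calvez [8], and the splitting argument from Ushiki [14]. Drift at a linear rate under chaotic driving is known in Mather's acceleration problem [15].

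Two steps are, to our knowledge, new. We construct a supersolution by braking the driven spin slightly and following the area of a reachable set, which removes the need for normal hyperbolicity. We also exclude all obstructing curves by Ax's transcendence theorem [16], which removes the need for genericity.

## II. EQUATION OF MOTION

### A. Stroboscopic map for the spin chain

The unit vectors $\mathbf s_j$ obey $\dot{\mathbf s}_j=(\partial H/\partial\mathbf s_j)\times\mathbf s_j$, with

$$
H=J\sum_{j=1}^{N-1}s_j^zs_{j+1}^z+\sum_{j=1}^N\Big[\beta(s_j^z)^2+H_{0z}s_j^z+\varepsilon T s_j^x\sum_{n\in\mathbb Z}\delta_{\rm D}(t-nT)\Big],\tag{1}
$$

where $\delta_{\rm D}$ is the Dirac function and $2\le N\le\infty$. Put

$$a=\varepsilon T,\qquad \kappa=2\beta T,\qquad b=H_{0z}T,\qquad \mu=JT .$$

Each pulse rotates the spins about the $x$ axis by the angle $a$. Between pulses, spin $j$ precesses about the $z$ axis by $b+\kappa s_j^z+\mu(s_{j-1}^z+s_{j+1}^z)$. Reflecting $s^y$, or rotating by $\pi$ about the $z$ axis, we may assume $\kappa>0$ and $a>0$.

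Fix an accuracy $0<\delta<1$. A *profile of speed $v$* is a family of $v$-Lipschitz functions $\zeta_j:\mathbb R\to[-1,1]$. It is *followed* if some solution satisfies

$$|s_j^z(t)-\zeta_j(t)|\le\delta\qquad\text{for all } j \text{ and all } t\in\mathbb R .$$

**Theorem 1 (fixed period).** *Fix $\beta\ne0$, $H_{0z}$ and $T>0$. For every sufficiently small $\varepsilon\neq0$ there are $J_0,c>0$ such that, for $0<|J|<J_0$ and every $N$, every profile of speed $c|J|$ is followed.*

**Theorem 2 (fixed material).** *For every $K>0$ there are $\nu_0,c>0$ with the following property. Fix $0<|J/\beta|<\nu_0$, let $\varepsilon\ne0$ be sufficiently small, and choose $T$ so that $2|\beta\varepsilon|T^2=K$. Then, for every $H_{0z}$ and every $N$, every profile of speed $c|\varepsilon J/\beta|$ is followed.*

**Theorem 3 (speed limit).** *Fix $\beta\neq0$, $H_{0z}$, $T$ and a sufficiently small $\varepsilon$. There is $c'>0$ such that, for all $J\neq0$ and all $N$, no $s_j^z$ changes by $\delta$ in fewer than $c'/|JT|$ periods.*

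Theorem 3 shows that the order $J$ in Theorem 1 is optimal. The order $\varepsilon$ in Theorem 2 is optimal because one pulse changes $s^z$ by at most $|\varepsilon|T$.

### B. A single spin in the field of its neighbors

Set $\gamma=\delta/20$. Let $\varphi_n$ be the azimuth of a spin just before pulse $n$, and $z_n$ the value of $s^z$ after it. For small $a$ and $|z|\le1-\gamma/2$ the pulse has an analytic generating function $V=a\sqrt{1-z^2}\cos\varphi+O(a^2)$, and

$$
z_{n-1}=z_n+V_\varphi(\varphi_n,z_n),\qquad
\varphi_{n+1}=\varphi_n+V_z(\varphi_n,z_n)+b+\kappa z_n+u_n .\tag{2}
$$

Here $u_n$ is $\mu$ times the sum of the neighbors' values $z_n$. We multiply $V$ by a smooth cutoff in $z$ that equals one for $|z|\le1-\gamma$ and vanishes for $|z|\ge 1-\gamma/2$. Our final trajectories will stay where it equals one.

For $u=0$, Eq. (2) defines an exact area-preserving map $f:(\varphi_n,z_{n-1})\mapsto(\varphi_{n+1},z_n)$ of the cylinder, which we call the *top*. By Moser's twist theorem it has invariant circles in both strips $1-3\gamma<|z|<1-2\gamma$. They bound an invariant annulus $\mathbb A$, on which $f$ is the true spin map.

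Theorem 2 will need the *rotor* (the standard map). This is Eq. (2) with $\kappa=1$, $b=0$ and $V=k\cos\varphi$, where $k$ lies in a compact subinterval of $(0,K]$. For the rotor, $\mathbb A$ is the whole cylinder and $\mu$ is just a small parameter. Sections II B–II E treat both cases.

Let $Z(\varphi,\psi)$ solve $\kappa Z+V_z(\varphi,Z)=\psi-\varphi-b$, and put $Y=Z+V_\varphi(\varphi,Z)$. Then Eq. (2) says that the residual

$$
E_n[\varphi;u]=Z(\varphi_{n-1},\varphi_n-u_{n-1})-Y(\varphi_n,\varphi_{n+1}-u_n)\tag{3}
$$

vanishes. A solution of $E_n=e_n$ is a trajectory in which $z$ is lowered by $e_n$ just before pulse $n$. For $u=0$ the residual is the gradient of the action $\sum_n\mathcal L(\varphi_n,\varphi_{n+1})$, where

$$\mathcal L(\varphi,\psi)=\max_z\{z(\psi-\varphi-b)-\kappa z^2/2-V(\varphi,z)\}.$$

The derivatives of $E_n$ are bounded, and $\partial_\psi Y=-\partial_\varphi Z=(1+V_{\varphi z})/(\kappa+V_{zz})>0$. Hence

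$$
\varphi_n=\psi_n,\quad \varphi_{n\pm1}\le\psi_{n\pm1}\quad\Longrightarrow\quad E_n[\varphi;u]\ge E_n[\psi;u].\tag{4}
$$

We call $v_n=(\varphi_{n+1}-\varphi_n-b)/\kappa$ the *slope*. For the top, if $u$ and $E$ are $O(a)$, then $v_n=z_n+O(a)$ and $v_{n+1}-v_n=O(a)$.

### C. Onset of the chaotic regime

*Resonances.* For the top we fix finitely many latitudes $z_*=(2\pi p/q-b)/\kappa$, with $p,q$ coprime and $|z_*|\le1-10\gamma$. We choose them so that every point of $[-1,1]$ is within $11\gamma$ of one of them. Let $Q$ be a common multiple of the denominators $q$.

Consider the minimizers of the action among configurations with $P_{n+q}=P_n+2\pi p$. The Appendix shows that for small $a$ they are nondegenerate, are linear in $n$ up to $O(a)$, and form one orbit of the translations $\varphi_n\to\varphi_{n-t}+2\pi t'$ with $t,t'\in\mathbb Z$. They therefore form an increasing sequence of *levels* $P^{(l)}$, with $P^{(l+q)}=P^{(l)}+2\pi$. A time shift by $t$ changes $l$ by $-pt$ modulo $q$. For the rotor the same holds with $q=Q=1$, $z_*=2\pi p$ and $P_n^{(l)}=2\pi(pn+l)$.

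The Hessian of the action at a level is a periodic Jacobi matrix with negative off-diagonal entries. Replacing a Bloch wave by its modulus does not increase its quadratic form. The Hessian is thus positive definite on $\ell^2(\mathbb Z)$, and the periodic orbit is hyperbolic.

By Aubry–Mather theory [17, Sec. 5], neighboring levels are joined in both directions by configurations that lie between them and minimize the action under finitely supported variations. We fix one ascending and one descending configuration. Their translates by $t$ are called *steps at time $t$*. From a given level, steps in either direction are available at all times in a residue class modulo $q$. Conversely, for each $t$ an ascending step at time $t$ starts from some level.

For the top, a step stays at bounded distance from a line, and its slope changes by $O(a)$ per period. Its slope is therefore $z_*+O(\sqrt a)$.

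From now on $a$ is small and fixed. The constants $C,c$ may depend on it, but not on $\mu$, $N$, or the parameters $\tau,m$ introduced below. The symbols $O(a)$ and $O(\sqrt a)$ remain uniform in $a$.

*Splitting.* The stable and unstable manifolds of these periodic points meet in at most countably many points. To see this we repeat Ushiki's argument [14].

The true spin map extends to a holomorphic automorphism of the quadric $\mathbf s\cdot\mathbf s=1$ in $\mathbb C^3$, and the rotor to one of $\mathbb C^2$. The complex unstable and stable manifolds are injectively immersed copies of $\mathbb C$. If they had uncountably many common points, they would share a germ.

Glue the two copies of $\mathbb C$ along all pairs of parameters at which the germs agree. By the identity theorem the set of these pairs is closed, so the result is a connected Riemann surface. It contains the first copy properly, since the stable germ at the periodic point is not an unstable germ. By uniformization it is the Riemann sphere. It also carries a nonconstant holomorphic map to affine space, which is impossible.

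*Barriers around a step.* Let $\xi$ be a step at time $0$, and let $\mathcal H$ be its Hessian restricted to $n\ne0$. Minimality gives $\mathcal H\ge0$, and the essential spectrum is positive. A null vector, extended by zero at $n=0$, would minimize the nonnegative Hessian form on the whole line. It would then solve the full Jacobi equation, and so would each of its two halves, which forces it to vanish. Thus $\mathcal H$ is positive definite.

Write $\mathcal H=\lambda-\mathcal N$ with $\lambda$ large. The Neumann series in the tridiagonal matrix $\mathcal N$ shows that $\mathcal H^{-1}$ has nonnegative entries that decay exponentially off the diagonal. The same is true for nearby Jacobi matrices.

The implicit function theorem in $\ell^\infty$ now gives an analytic family $\xi^\tau$ with

$$\xi^\tau_0=\xi_0+\tau,\qquad E_n[\xi^\tau;0]=0\ \ (n\neq0),\qquad 0\le\partial_\tau\xi_n^\tau\le Ce^{-c|n|}.$$

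The function $B(\tau)=E_0[\xi^\tau;0]$ is the derivative of the action difference between $\xi^\tau$ and $\xi$, and this difference is nonnegative. If $B$ vanished identically, there would be uncountably many heteroclinic points. By analyticity, $\tau B(\tau)>0$ for small $\tau\ne0$.

Let $w\ge 0$ be the bounded solution of $\mathcal Hw=1$ with $w_0=0$. It converges exponentially to the positive periodic solutions $w^{(l)}$ of the same equation at the two limiting levels. For small $\tau>0$ and large $m$, the sequence $\xi^{\pm\tau}\pm m^{-2}w$ has residual $\pm m^{-2}[1+O(\tau+m^{-2})]$ at $n\ne0$. At $n=0$ its residual is $B(\pm\tau)+O(m^{-2})$.

A *staircase* $\Xi$ is a succession of steps at times $t$ that are at least $3m$ apart. It equals the step for $|n-t|\le m$ and the current level elsewhere. Define $\Xi^\pm$ by using the sequences just constructed for $|n-t|\le m$, and $P^{(l)}\pm m^{-2}w^{(l)}$ elsewhere. The mismatch at the junctions is exponentially small in $m$. For small $\tau$, and then large $m$, we obtain

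$$
\pm E_n[\Xi^\pm;0]\ge\tfrac14m^{-2},\qquad
\Xi^-\le\Xi\le\Xi^+,\qquad
0<\Xi_n^+-\Xi_n^-\le C\Big(m^{-2}+\tau\sum_te^{-c|n-t|}\Big).\tag{5}
$$

A spin confined to the tube around $P^{(0)}+2\pi l$, with $l$ an integer, is called *parked*.

### D. Role of the anisotropy field

We now show that a step of one spin acts nontrivially on every closed curve that winds around the phase space of its neighbor. The reason is that the anisotropy makes the precession depend on $z$ through a transcendental function.

Let $\xi$ be an ascending step of the driving spin. Delaying it by $q$ periods changes that spin's $z_n$ by

$$d_n=Z(\xi_n,\xi_{n+1})-Z(\xi_{n-q},\xi_{n-q+1}),$$

up to sign. This sequence decays exponentially.

For the top, the values of $s^y$ before and after pulse $n$ are linear combinations of $z_{n-1}$ and $z_n$. This follows from $z_n=z_{n-1}\cos a+s^y\sin a$. For the rotor, $k\sin\varphi_n=z_n-z_{n-1}$. In both cases $z_{n-1}$ and $z_n$ determine the phase point up to two choices. If $d$ were zero, the step would visit finitely many points and be periodic. Hence $d\ne0$.

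Let $z_n(y)$ denote the values of $z$ along the free orbit of the driven spin that has phase point $y$ before pulse $0$. Define the Melnikov potentials

$$L_i(y)=\sum_nd_{n-i}\,z_n(y).$$

For the rotor, $\sum_n d_n=0$, so the $L_i$ are defined on the torus. We claim that for some integer $I$,

$$
\max_{|i|\le I}\ \operatorname{osc}_\Gamma L_i>1/I\qquad\text{for every noncontractible closed curve }\Gamma\subset\mathbb A .\tag{6}
$$

For the rotor, $I$ is independent of the parameter $k$ of the driven spin.

Suppose that (6) fails for every $I$. A Hausdorff limit of the curves, along with a limit of $k$, gives a set on which all $L_i$ are constant. This set is infinite, because it covers all azimuths.

Fix a point $y_0$ in the set. For any other point $y$ in it, the bounded sequence

$$D_n=(z_n-z_{n-1})(y)-(z_n-z_{n-1})(y_0)$$

satisfies $\sum_nd_{n-i}D_n=0$ for all $i$. The Laurent series with coefficients $d_n$ is holomorphic near the unit circle. It is therefore the product of a polynomial, which collects its zeros on the circle, and a factor whose inverse has summable coefficients. Thus $D_n$ obeys a finite linear recurrence that does not depend on $y$.

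The equations of this recurrence are analytic in $y$ and have infinitely many common zeros. They therefore hold on an analytic arc. Indeed, if one of them is nontrivial, its zero set near an accumulation point consists of finitely many Puiseux arcs. One of these contains infinitely many common zeros, and all the equations vanish on it.

On this arc put $X_n=\kappa z_n$ for the top and $X_n=\varphi_n$ for the rotor. By the recurrence, the field $\mathbb F=\mathbb C(X_n:n\in\mathbb Z)$ is finitely generated. Moreover, every $e^{iX_n}$ is algebraic over $\mathbb F$. For the rotor this follows from $k\sin\varphi_n=z_n-z_{n-1}$. For the top, $e^{i(b+\kappa z_n)}$ is the ratio of the values of $s^x+is^y$ after and before the precession, and both values are algebraic over $\mathbb F$.

Ax's theorem [16] states the following. If $r\ge1$ analytic germs in one variable are linearly independent over $\mathbb Q$ modulo constants, then they and their exponentials generate a field of transcendence degree at least $r+1$ over $\mathbb C$.

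Apply this to a transcendence basis of $\mathbb F$ chosen among the $iX_n$. The exponentials do not raise the transcendence degree, so the basis must be empty. All $X_n$ are then constant and the arc is a point. This contradiction proves (6).

### E. Arnold diffusion

*Control signals.* Divide time into blocks $[-M,M)$, where $M$ is a multiple of $Q$ and $M\le Cm$. In each block the driving spin performs one of finitely many staircases, labeled $(i,0)$ and $(i,1)$ for $|i|\le I$.

Starting from its parked level, the spin climbs fewer than $q$ steps, to the level from which an ascending step at time $i$ starts. It takes that step at time $i$ in staircase $(i,0)$, and at time $i+q$ in staircase $(i,1)$. It then descends to the parked level. All other steps are the same in the two staircases, and all steps stay at least $2m$ away from the ends of the block.

The *nominal signal* $\sigma_n$ is $Z(\Xi_n,\Xi_{n+1})$. For the top we add the periodic value of $z_n$ of the other, parked neighbor, if there is one. For the rotor we subtract the constant $2\pi p$. Put

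$$\omega_n=m^{-2}+\tau\sum_te^{-c|n-t|},$$

where $t$ runs over the step times of all these staircases in the block. By (5), $C\omega_n$ bounds the width of the driving spin's tube. Also,

$$\sum_{\rm block}\omega_n\le C(\tau+1/m).$$

For a given constant $C_*$, consider the *braked* trajectories

$$
E_n[\psi;\mu\sigma]=C_*|\mu|\,\omega_n .\tag{7}
$$

Fix $z_-<z_+$, with $|z_\pm|\le1-8\gamma$ for the top. We show that, for small $\tau$, then large $m$, and then small $\mu\neq0$, some choice of staircases carries a solution of (7) from $z\le z_-$ to $z\ge z_+$ in $O(1/|\mu|)$ periods.

*Growth of the reachable set.* Let $g_{i,0}$ and $g_{i,1}$ be the area-preserving maps that (7) defines over one block. The brakes are equal, so they cancel to first order:

$$
g_{i,1}^{-1}g_{i,0}=\mathrm{id}+\mu X_i+O(\mu^2).
$$

Here $X_i$ is the Hamiltonian vector field of

$$\tilde L_i=\sum_{\rm block}(\sigma_n^{i,0}-\sigma_n^{i,1})\,z_n\circ f^M .$$

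On bounded parts of $\mathbb A$, $\tilde L_i$ differs from $L_i\circ f^M$ by $O(me^{-cm})$. Since $f^M$ preserves noncontractible curves, (6) holds there for the $\tilde L_i$, with the bound $1/(2I)$.

Put $\eta=1/[4I(2I+1)]$, which is independent of $\tau$ and $m$. We claim that for small $\mu$, every measurable set $D$ with $\{z\le z_-\}\subset D\subset\{z<z_+\}$ satisfies

$$
|g_{i,0}D\,\triangle\,g_{i,1}D|>\eta|\mu|\qquad\text{for some } i .\tag{8}
$$

Otherwise take violating sets along a sequence $\mu\to0$, with $k$ convergent in the rotor case. Let $\varrho$ be a weak-$*$ limit of their indicator functions. For every test function $\phi$ we get $|\int\varrho\,X_i\phi|\le\eta\sup|\phi|$. Thus $X_i\varrho$ is a measure of total variation at most $\eta$.

Let $\varrho_r$ be a mollification of $\varrho$ at scale $r$. By the Friedrichs commutator lemma [18], $X_i\varrho_r-(X_i\varrho)_r\to0$ in $L^1$. Hence $\limsup_{r\to0}\|X_i\varrho_r\|_1\le\eta$.

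On the other hand, $\varrho_r$ equals one near the lower end of the cylinder and zero near the upper end. Almost every level set $\{\varrho_r=t\}$ with $0<t<1$ therefore contains a noncontractible closed curve in $\mathbb A$. The coarea formula gives

$$
\sum_i\|X_i\varrho_r\|_1=\int_0^1dt\sum_i\int_{\{\varrho_r=t\}}|d\tilde L_i|\ \ge\ \frac1{2I}\ >\ (2I+1)\eta .
$$

This contradiction proves (8).

Now let $D_0=\{z\le z_-\}$, and let $D_{r+1}$ be the union of $D_0$ and the images of $D_r$ under all block maps. We measure area relative to $D_0$, with sign. Since $f$ is exact, each block map lowers this area by the same amount, $2\pi C_*|\mu|\sum\omega_n$. We choose $\tau$ and $m$ so that this loss is less than $\eta|\mu|/4$.

The two sets in (8) have equal area, so their union exceeds each of them by at least $\eta|\mu|/2$. As long as $D_r\subset\{z<z_+\}$, its area thus grows by at least $\eta|\mu|/4$ per block. It reaches $z\ge z_+$ within $O(1/|\mu|)$ blocks, as required.

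We keep the part of this trajectory $\psi$ between a last time $n_0$ with $z\le z_-$ and the first subsequent time $n_1$ with $z\ge z_+$.

*Barriers for a switch.* Suppose a spin parked on $P_1$, at the resonance $z_1$, is to be moved to the resonance $z_2>z_1$. We choose the following parameters.

- For the top: $z_-=z_1-2\gamma$, $z_+=z_2+2\gamma$ and $R=\lceil a^{-1/2}\rceil$.
- For the rotor, where it suffices to treat $z_1=0$ and $z_2=2\pi$: $z_-=-10K-20$, $z_+=2\pi+10K+20$ and $R=6$.

The slope of $\psi$ changes per period by $O(a)$ for the top, and by at most $K+1$ for the rotor. Let $U_1$ be the upper wall of the tube around $P_1$. On $[n_0,n_0+R]$ the difference $\psi-U_1$ decreases monotonically, and it falls by more than $2\pi$ after time $n_0+1$. Add a multiple of $2\pi$ to $\psi$ so that it crosses $U_1$ from above in this window, after time $n_0+1$.

In the same way, choose a parked configuration $P_2$ whose upper wall $U_2$ is crossed by $\psi$ from below in the last $R$ periods, before time $n_1-1$. Let $\bar\varphi$ equal $U_1$, then $\psi$, then $U_2$, changing at the crossings. Near each crossing it is the minimum of two pieces. By (4), at every $n$,

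$$
E_n[\bar\varphi;0]\ge\tfrac14m^{-2}\qquad\text{or}\qquad E_n[\bar\varphi;\mu\sigma]\ge C_*|\mu|\omega_n .\tag{9}
$$

For the lower barrier, choose an integer $\Lambda=O(1/|\mu|)$ such that $2\pi\Lambda-20$ exceeds twice the maximum of $|\bar\varphi-P_1|$ and $|\bar\varphi-P_2|$ on $[n_0,n_1]$. Let the staircase $\Xi_1$ descend from $P_1$ to $P_1-2\pi\Lambda$ before time $n_0$. Let $\Xi_2$ ascend from $P_2-2\pi\Lambda$ to $P_2$ after time $n_1$. Put

$$\underline\varphi=\max(\Xi_1^-,\Xi_2^-).$$

By (4) and (5), $E_n[\underline\varphi;0]\le-m^{-2}/4$.

The difference $P_2-P_1$ is increasing in $n$. Hence $\Xi_2^-$ lies below the tube of $P_1$ for $n\le n_0$, and $\Xi_1^-$ lies below the tube of $P_2$ for $n\ge n_1$. It follows that $\underline\varphi<\bar\varphi$, and that this pair of barriers begins as the tube of $P_1$ and ends as the tube of $P_2$.

The whole switch, with parked margins longer than $2R$ at both ends, fits into a *stage* of $\Theta=O(1/|\mu|)$ periods. We take $\Theta$ and the starting times of the blocks to be multiples of $Q$. For $z_2<z_1$ we reverse all inequalities and replace the brake by a push.

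### F. Finite spin chain

We now prove Theorem 1, first for finite $N$ and a finite number of stages. Only finitely many combinations of resonances occur, so $\tau$, $m$, $\Theta$ and the bound on $\mu$ can be chosen once for all of them. We also require $|\mu|\le\min(a,m^{-2})$.

Choose the constant $c$ of the theorem so that the profile changes by at most $\gamma$ in four stages. In stage $r$, each spin with $j\equiv r\pmod3$ is moved to the resonance nearest to its current profile value, unless it is already there. One of its neighbors drives it and the other stays parked. No spin is adjacent to two moving spins, so these assignments are compatible. They define a box $\underline\varphi_{j,n}\le\varphi_{j,n}\le\bar\varphi_{j,n}$.

Let $g$ be smooth and bounded, with bounded derivatives and $g(z)=z$ on $[-1,1]$. The Lagrangian of the chain is

$$
\max_{z\in\mathbb R^N}\Big\{\sum_j\big[z_j(\varphi_{j,n+1}-\varphi_{j,n}-b)-\tfrac\kappa2z_j^2-V(\varphi_{j,n},z_j)\big]-\mu\sum_jg(z_j)g(z_{j+1})\Big\}.\tag{10}
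$$

The expression in braces is strictly concave in $z$. The derivative of the action with respect to $\varphi_{j,n}$ is $E_n[\varphi_j;u_j]$, where

$$u_{j,n}=\mu g'(z_{j,n})\,[g(z_{j-1,n})+g(z_{j+1,n})]=O(\mu).$$

Minimize the action over the box, with the initial and final angles fixed inside it. We must show that the minimizer avoids the cutoffs and does not touch the walls.

*Avoiding the cutoffs.* At an upper contact, optimality gives $E_n\le0$, while (4), (5) and (9) give $E_n\ge-C|\mu|$. Lower contacts are analogous. Hence $|E_n|\le C|\mu|$ everywhere, and for small $\mu$ all slopes change by $O(a)$ per period.

A spin that is not being moved lies in a thin tube, so its slope is within $\gamma$ of its resonance. For a spin moving between the resonances $z_1<z_2$, in either direction, both barriers have slopes at most $\alpha=z_2+3\gamma$.

Suppose that $v_n\ge\alpha+2\gamma$, and let $n'$ be the first later time with $v_{n'}\le\alpha+\gamma$. Such a time exists because the stage ends with a parked margin, and $n'>n+R$. Lower this spin's configuration by an amount that grows linearly to $2\pi$ on $[n,n+R]$, stays constant until $n'$, and returns linearly to zero on $[n',n'+R]$.

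On $[n,n'+R]$ the original slope exceeds $\alpha+\gamma/2$, and $\kappa\gamma R/2>2\pi$. The modified configuration therefore stays above the lower barrier.

Substituting $z=v+z'$ in (10) shows that the Lagrangian is $\frac\kappa2\sum_jv_j^2$ plus a remainder. Altering the variables of one spin changes this remainder by $O(a)$ per period. A constant shift by $2\pi$ does not change it at all. The action therefore changes by at most

$$-2\pi\gamma+O(1/R)+O(Ra)=-2\pi\gamma+O(\sqrt a)<0,$$

which contradicts minimality. The lower bound on the slope is proved in the same way. We conclude that

$$
z_1-6\gamma\le z_{j,n}\le z_2+6\gamma .\tag{11}
$$

In particular, no cutoff is active.

*Avoiding the walls.* The neighbors of a moving spin lie in the tubes (5). Its actual signal therefore satisfies $|u_n-\mu\sigma_n|\le C|\mu|\omega_n$, and

$$|E_n[\bar\varphi;u]-E_n[\bar\varphi;\mu\sigma]|\le C_1|\mu|\omega_n ,$$

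with $C_1$ independent of $\tau$ and $m$. Take $C_*=2C_1$. For small $\mu$, either alternative in (9) gives $E_n[\bar\varphi;u]>0$. The same inequality follows from (5) for the spins that are not being moved.

By (4), an upper contact would then imply $E_n[\varphi;u]>0$, contradicting optimality. Lower contacts are excluded in the same way. The minimizer is thus an exact trajectory of the Hamiltonian (1).

The resonances assigned to a spin are within $12\gamma$ of its profile. By (11), the error is at most $18\gamma<\delta$.

No constant depends on $N$ or on the number of stages. The phase space is compact in the product topology, and the stroboscopic map is continuous in that topology. A limit along a subsequence gives trajectories for all times and for infinite chains. This proves Theorem 1.

### G. Speed limit

We use the differentiable form of the KAM theorem [19]. For small $a$ it provides a coordinate $\mathcal I(\varphi,z)$ that is $C^1$-close to $z$, and a closed set $\mathcal C\subset[-1+2\gamma,1-2\gamma]$. The circles $\mathcal I=\text{const}\in\mathcal C$ are invariant under the top, and the complement of $\mathcal C$ in this interval has measure tending to zero with $a$.

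Put $\Phi=\int_0^{\mathcal I}\mathbf 1_{\mathcal C}$ and extend it by constants over the polar caps. This function is Lipschitz on the sphere and satisfies $|\Phi-s^z|\le3\gamma$. It is exactly invariant under the free spin map, because it is constant on each invariant gap between the circles.

In the chain, one period of a given spin is the free map followed by a rotation through at most $2|\mu|$. Hence $\Phi$ changes by at most $C|\mu|$ per period. A change of $s^z$ by $\delta$ requires a change of $\Phi$ by at least $\delta/2$. This proves Theorem 3.

## III. WEAK FIELD LIMIT

We turn to Theorem 2. Here $\nu=J/2\beta$ and $K=\kappa a$ are fixed, while $a\to0$. The exchange is now much stronger than the pulse field.

Let $S$ be the adjacency matrix of a finite chain, and assume $|\nu|\le1/4$. For small $a$, the second equation in (2),

$$\kappa(1+\nu S)z_n+V_z=\varphi_{n+1}-\varphi_n-b,$$

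determines $z_n$ as a continuous function of the angles, uniformly in $N$. Multiply the first equation in (2) by the invertible matrix $\kappa(1+\nu S)$. Where $|z|\le1-\gamma$, the equations of motion become

$$
\mathcal E_{j,n}:=-\Delta\varphi_{j,n}+F_{j,n}+\nu(F_{j-1,n}+F_{j+1,n})+O(a)=0,\qquad
F=K\sqrt{1-z^2}\,\sin\varphi ,\tag{12}
$$

where $\Delta$ is the second difference in time. For comparison, the residual of the rotor is

$$E_n=-\Delta\varphi_n+k\sin\varphi_n+u_n-u_{n-1}.$$

We apply Sec. II with $\nu$ in place of $\mu$ and with $k\in[k_1,K]$, where $k_1=K\sqrt{\delta/2}$.

*Uniformity in $k$.* For each parameter $k'$ of the driving rotor, fix $\tau$ and $m$ as in Sec. II. The constant $C_*$ is specified below. The construction of Sec. II E is uniform in the parameter of the driven rotor. The staircase barriers (5) remain valid, with margin $m^{-2}/8$, whenever $|k-k'|<m^{-2}/8$.

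Finitely many such intervals cover $[k_1,K]$. This gives a common bound on $|\nu|$ and a common stage length $\Theta=O(1/|\nu|)$.

The parked tubes of these finitely many constructions have different half-widths. Let $e$ be the smallest of them. Any constant half-width in $[e,\pi/2]$ gives barriers with margin $k_1\sin e$, so a sufficiently slow interpolation between such half-widths also gives barriers. We use this to give all tubes the half-width $e$ at the ends of each stage. Idle spins keep this half-width throughout.

*The box.* Put $\tilde\zeta=(1-\delta/2)\zeta$ and $x_j=[\kappa(1+\nu S)\tilde\zeta+b]_j/2\pi$. For a profile of speed $v$, each $x_j$ changes by at most $\kappa Tv=Kv/|\varepsilon|$ per period. If $v\le c|\nu\varepsilon|$ with $c$ small, it changes by less than one in three stages.

Use the schedule of Sec. II F, moving spin $j$ to the slope $2\pi p_j$, where $p_j$ is the integer nearest to $x_j$. Each move changes $p_j$ by at most one. In each stage, build the barriers of spin $j$ with the parameter $k_j=K(1-\tilde\zeta_j^2)^{1/2}$, evaluated at the start of the stage.

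The box has width $O(1/|\nu|)$. At every point of it, therefore, $\varphi_{j,n+1}-\varphi_{j,n}=2\pi x_j+O(1/|\nu|)$. Since $1/\kappa=a/K$, this gives

$$
z_{j,n}=\tilde\zeta_j+O(a/|\nu|),\qquad F_{j,n}=k_j\sin\varphi_{j,n}+O(a/|\nu|).\tag{13}
$$

*Signs on the faces.* The coupling term in (12) is at most $2K|\nu|$. For small $\nu$ it cannot overcome the margin of a staircase barrier.

Next consider a moving spin. Its driving neighbor lies in the tube of a staircase $\Xi$, and its other neighbor is parked. By (5) and (13),

$$|F_{j-1,n}+F_{j+1,n}-\Delta\Xi_n|\le C_1\omega_n+O(a/|\nu|),$$

with $C_1$ independent of $\tau$ and $m$. Since $\Delta\Xi_n=\sigma_n-\sigma_{n-1}$, the choice $C_*=2C_1$ leaves a margin of at least $C_1|\nu|m^{-2}$ in the second alternative of (9).

With $\nu$ fixed, we now take $a$ so small that all terms $O(a/|\nu|)$ are smaller than these margins. Then $\mathcal E_{j,n}>0$ on the upper face $\varphi_{j,n}=\bar\varphi_{j,n}$, and $\mathcal E_{j,n}<0$ on the lower face.

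By the Poincaré–Miranda theorem, Eq. (12) has a solution in the box on any finite time interval, with the end values fixed. By (13), this solution avoids the cutoff and stays within $\delta$ of the profile. Taking limits as in Sec. II F proves Theorem 2.

## IV. CONCLUSIONS

For weak exchange, the driven chain realizes every sufficiently slow pattern of switching and freezing, site by site and uniformly in its length. For a finite chain and a finite time interval, continuity gives an open set of initial states that follow the pattern with accuracy $2\delta$.

The time scales differ from the diffusive estimate of Ref. [2]. At a fixed period and a fixed weak pulse strength, Theorem 3 rules out a relaxation rate that stays positive as $J\to0$. At fixed $K$ the diffusive time $1/D$ scales as $\varepsilon^{-3/2}$, whereas the trajectories of Theorem 2 switch in the optimal time, of order $\varepsilon^{-1}$.

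These results concern suitably prepared initial states rather than ensemble averages, and the constants are not explicit. We have not treated $J/\beta$ of order one at small $K$, which is the regime of the simulations in Ref. [2], nor the quantum chain.

## APPENDIX

We show that every resonance of the top opens for small $a$. Put $\rho=2\pi p/q$ and write $\varphi_n=\theta+n\rho+h_n$, where $h$ is $q$-periodic with zero sum.

At $a=0$ the residual is $-\Delta h_n/\kappa$. The implicit function theorem therefore solves $E_n=\lambda$ for a small $h$ and a number $\lambda$ independent of $n$. The action $W(\theta)$ of this configuration over one period satisfies $W'=q\lambda$.

A global minimizer has $h=O(\sqrt a)$, and in that region the action is strictly convex in $h$. The minimizers are thus exactly the minima of $W$, and they are nondegenerate if those minima are.

In the frame rotated by the azimuth $\varphi$, the pulse has rotation vector $(a\cos\varphi,-a\sin\varphi,0)$. Hence $h$ and $\lambda$ are analytic functions of $x=ae^{i\theta}$ and $x'=ae^{-i\theta}$. By uniqueness, $\lambda$ has period $2\pi/q$ in $\theta$. It has zero mean because it equals $W'/q$. Therefore

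$$
\lambda=\lambda_qx^q+\bar\lambda_qx'^q+O(a^{q+1}).\tag{A1}
$$

To compute $\lambda_q$, set $x'=0$. Then $a^2=xx'=0$, $a(s^x-is^y)=0$ and $\lambda=O(x^q)$. Let $\chi_n$ be the value of $a(s^x+is^y)$ just before pulse $n$. The pulse now leaves $\chi_n$ unchanged, and

$$
z_n-z_{n-1}=\frac{\chi_n}{2i}-\lambda,\qquad
\chi_{n+1}=\chi_n\,e^{i(b+\kappa z_n)}\,[1+O(x^q)].\tag{A2}
$$

The last factor comes from lowering $z$ by $\lambda$ at fixed azimuth. These are the equations of the semistandard map [20], and we use its familiar sign property.

Write $\chi_n=rx_n\exp G(x_n)$, with $x_n=xe^{in\rho}$, $r=\sqrt{1-z_*^2}$ and $G(0)=0$. Equation (A2) gives

$$G(x_{n+1})-2G(x_n)+G(x_{n-1})=\tfrac12\kappa\chi_n+O(x^q).$$

For $\tilde G(x)=G(-x)=\sum_{l\ge1}\tilde G_lx^l$ this reads

$$
4\sin^2(l\rho/2)\,\tilde G_l=\tfrac12\kappa r\,[x^{l-1}]\,e^{\tilde G},\qquad1\le l<q,
$$

where $[x^l]$ denotes the coefficient of $x^l$. By induction, all these $\tilde G_l$ are positive. Averaging the first equation of (A2) over a period now gives

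$$\lambda_q=\frac r{2i}\,(-1)^{q-1}\,[x^{q-1}]\,e^{\tilde G}\neq0 .$$

By (A1), $W$ is a constant plus $Aa^q\cos(q\theta+\theta_0)$ with $A\ne0$, up to an error $O(a^{q+1})$ in $C^2$. It has exactly one minimum modulo $2\pi/q$, and this minimum is nondegenerate. The translations of configurations shift $\theta$ by exactly the multiples of $2\pi/q$. This is the statement used in Sec. II C.
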